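# Priced Timed Petri Nets with Nonlinear Costs: Computing, Attaining and Approximating the Optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dense-timed Petri nets in which storing a token in a place $p$ for $x$ time units costs $f_p(x)$. For linear $f_p$, Abdulla and Mayr computed the infimum of the costs of reaching a control state, and they left the nonlinear case open. We settle it for all continuous, nondecreasing, semialgebraic cost functions. The answer depends only on their behaviour near $0$.

(i) *Exact costs.* If every nonzero cost function is concave near $0$ and has positive slope there, then the optimal cost is a computable algebraic number. It is also decidable whether some computation attains it.

(ii) *Approximation.* If the slopes at $0$ are positive, then the optimal cost can be approximated within every factor $1+\eta$. However, any one function that is strictly convex near $0$ makes the cost-threshold problem undecidable.

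(iii) *Inapproximability.* Any one nonzero function with slope $0$ at $0$ makes approximation impossible.

## 1. Introduction

Timed Petri nets [AN01, AMM07] describe concurrent systems with unboundedly many real-time components. Their priced version [AM09, AM11, AM13] charges for firing transitions and for storing tokens, and it subsumes both Petri nets and priced timed automata. The basic task is to find the *optimal cost*, i.e., the infimum of the costs of reaching a given control state.

Abdulla and Mayr [AM11, AM13] solved this task for storage costs that are linear in the elapsed time. Their proof moves all token ages close to integers, which is unsound for nonlinear costs. In the conclusion of [AM13] they ask how optimal costs can be computed in the nonlinear case.

We answer this question. Our model has the following features.

- Time is dense, and there is no bound on the number of tokens.
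- Input, read and output arcs restrict the ages of tokens by intervals with rational bounds.
- The passing of time is never blocked.
- A token that spends $x$ time units in place $p$ costs $f_p(x)$. The function $f_p$ is continuous, nondecreasing and semialgebraic, with $f_p(0)=0$.

We apply $f_p$ to the whole storage time of a token, so that splitting one delay into two does not change the cost. Linear functions give the model of [AM13].

**Exact Costs.** In Section 3 we compute the optimal cost when the cost functions are concave, with positive slope, on an arbitrarily short interval $[0,\varepsilon]$. Examples are $x$, $\sqrt x$ and $\max(x,x^3)$.

The underlying idea comes from the analysis of zenoness by Abdulla, Mahata and Mayr [AMM07]. Within one time unit, every token passes an integer age at most once. The timed net then behaves like an untimed net with a single *simultaneous-disjoint transfer*. As in [AMM07], we combine this translation with backward reachability and a theorem of Valk and Jantzen. We use it to compute finitely many minimal *profiles* of computations. Each profile gives an optimization problem in finitely many real variables.

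**Attainment.** For the same functions we decide whether an optimal computation exists. Thus one can decide whether a given budget suffices, including when it equals the infimum. As far as we know, this is new even for linear costs.

**Approximation.** Section 4 treats functions such as $x+x^2$. The optimal cost can be approximated to any precision, but comparing it with a threshold is undecidable.

**Inapproximability.** Section 5 treats functions such as $x^2$, for which no approximation is computable.

**Earlier Work.** Optimal costs in timed automata have been studied for linear prices [BBBR07] and for concave prices [JT08]. Bhave, Krishna and Trivedi [BKT16] prove undecidability for general nonlinear prices, and they give algorithms for piecewise linear prices and for approximating Lipschitz prices. These models have finitely many clocks.

We also borrow the following ideas.

- Viewing the transfer as a zero test, and driving a backward search by reachability queries, come from [AM11].
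- Our rounding argument is a variant of digitization [HMP92], on a grid that depends on the computation.
- Our ordering on words is a form of the priority embedding of [HSS14].
- The simulation of lossy counters in Section 4 follows [AMM07].

## 2. Priced Timed Petri Nets and Warps

**Cost functions.** A function is *semialgebraic* if its graph is defined by a first-order formula over $(\mathbb R,+,\cdot,<)$. Algorithms receive such a formula as input. We use two classical facts.

- The first-order theory of the reals is decidable, and every real number defined by a formula is algebraic and can be computed from the formula [Tar51].
- Apart from finitely many points, the domain of a semialgebraic function of one variable splits into finitely many open intervals on which the first two derivatives exist and have constant sign [vdD98].

**Definition 2.1.** A *cost function* is a continuous, nondecreasing, semialgebraic $f:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ with $f(0)=0$. Let $f'(0)=\lim_{x\to0^+}f(x)/x\in[0,\infty]$. A cost function that is not identically zero is

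- *concave at 0* if $f'(0)>0$ and $f$ is linear or strictly concave on some $[0,\varepsilon]$,
- *convex at 0* if $f'(0)>0$ and $f$ is strictly convex on some $[0,\varepsilon]$,
- *flat at 0* if $f'(0)=0$.

By the two facts, exactly one case holds, and one can decide which.

**Definition 2.2.** A *priced timed Petri net* (PTPN) has finite sets of control states, places and transitions, and two distinguished control states $q_{in}$ and $q_{fin}$. A transition has the form $t=(q,\mathit{In},\mathit{Read},\mathit{Out},q')$. Here $q,q'$ are control states, and the other components are finite multisets of *arcs*. An arc is a place together with an interval of $\mathbb R_{\ge0}$ (open, closed or half-open) whose bounds are rational or $\infty$.

Every transition $t$ has a rational cost $c(t)\ge0$, and every place $p$ has a cost function $f_p$. The place is *free* if $f_p$ is identically zero, and *priced* otherwise.

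**Computations.** A token has a place and an age, and ages grow with time. Firing $t$ takes no time and changes the control state from $q$ to $q'$. It requires distinct tokens for all arcs of $\mathit{In}$ and $\mathit{Read}$, each in the place of its arc and with an age in its interval. The tokens for $\mathit{In}$ are consumed. Each arc of $\mathit{Out}$ produces a token with an arbitrary age from its interval.

A *computation* is a finite sequence of firings at real times $\tau_1\le\dots\le\tau_n$, together with the choice of tokens in each firing. Unless stated otherwise, it starts in $q_{in}$ with no tokens. It is *accepting* if it ends in $q_{fin}$.

The *origin* of a token is the number $\beta$ such that its age at time $\tau$ is $\tau-\beta$. Its *stay* is the interval $[s,e]$ from its production to its consumption, with $e=\tau_n$ if it is never consumed. The cost of a computation $\pi$ is

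$$\mathit{Cost}(\pi)=\sum_{\text{firings }t}c(t)+\sum_{\text{stays }[s,e]\text{ in }p}f_p(e-s).$$

Let $\mathit{Opt}(N)$ be the infimum of the costs of the accepting computations of $N$. It is $\infty$ if there are none.

> **Cost-Threshold Problem**
> *Instance:* A PTPN $N$ and a real algebraic number $v$.
> *Question:* Is $\mathit{Opt}(N)\le v$?

> **Attainment Problem**
> *Instance:* A PTPN $N$.
> *Question:* Does some accepting computation have cost $\mathit{Opt}(N)$?

**Example 2.3.** A net stores one token in $p$ and then one token in $p'$, and a free token forces the total time to be $3$. Let $f_p(x)=\max(x,x^3)$ and $f_{p'}(x)=\max(x,x^2)$. Both functions are linear near $0$. The best time to switch is $(\sqrt{19}-1)/3$, and the optimal cost is $(299-38\sqrt{19})/27$. So no rational grid contains an optimal computation.

**Warps.** A *warp* is a nondecreasing map $h:\mathbb R\to\mathbb R$ with $h(y+1)=h(y)+1$. Let $\mathit{Cost}_h(\pi)$ be defined like $\mathit{Cost}(\pi)$, with $h(e)-h(s)$ in place of $e-s$.

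**Lemma 2.4.** *Let $N$ have integer bounds, let $\pi$ be accepting, and let $h$ be a warp.*

1. *If $h$ is strictly increasing, then applying $h$ to all firing times and origins gives an accepting computation of cost $\mathit{Cost}_h(\pi)$.*
2. *$\mathit{Opt}(N)\le\mathit{Cost}_h(\pi)$.*

*Proof.* Every timing constraint compares some $y$ with some $y'+k$, where $y,y'$ are firing times or origins and $k$ is an integer. A strictly increasing warp preserves these comparisons, which proves (1). For (2), apply (1) to the warp $y\mapsto(1-\delta)h(y)+\delta y$ and let $\delta\to0^+$, using the continuity of the $f_p$. ∎

In particular, computations can be translated in time. The *phase* of a real number is its fractional part.

## 3. Exact Costs and Attainment

In this section all nonzero cost functions are concave at 0. We first make two normalizations.

Multiplying all bounds by an integer $D$ and replacing $f_p(x)$ by $f_p(x/D)$ changes no cost. A suitable $D$ can be found by search. So we assume that all bounds are integers and that each priced place is of one of two kinds:

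- *linear*, with $f_p(x)=w_px$ on $[0,1]$ and $w_p>0$, or
- *curved*, with $f_p$ strictly concave on $[0,1]$.

Call an accepting computation *clean* if it leaves no token in a priced place. We add a new final state, entered from the old one at no cost, in which tokens of any age can be removed at no cost. Every old accepting computation extends, without delay, to a clean one of the same cost. Every new accepting computation has an old accepting prefix of no greater cost. Hence, for both problems, it suffices to consider clean computations.

The proof has three steps.

**Step 1.** We assign to computations a *profile*, which consists of a finite skeleton and a vector of natural numbers.

**Step 2.** We compute the minimal vectors for each skeleton.

**Step 3.** We obtain the optimal cost, and decide attainment, from finitely many minimal profiles.

Step 2 is the longest and is given last.

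### 3.1. Step 1: Frames and Profiles

**Definition 3.1.** A *frame* of order $m\ge1$ is a partition of $[0,1]$ into consecutive nonempty intervals

$$C_0,\ G_1,\ C_1,\ \dots,\ G_m,\ C_m,$$

where the *clusters* $C_i$ are closed and the *gaps* $G_i$ are open. We use two kinds of frames. In a *wide* frame all clusters have positive length. In a *sharp* frame all clusters are single points.

Let $\pi$ be a clean computation with no firing at an integer time. A stay in a priced place is *major* if it contains an integer, and *minor* otherwise.

For $\varphi\in[0,1)$, the *load* $L(\varphi)$ is the sum of $w_p$ over all minor stays $[s,e]$ in linear places $p$ such that $\varphi$ lies strictly between the phases of $s$ and $e$. Let $0=\lambda_0<\lambda_1<\cdots$ enumerate the finite sums, with repetitions, of the numbers $w_p$ and $1$. This sequence is computable and contains all values of $L$.

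**Definition 3.2.** Such a computation $\pi$ *fits* a frame if the following stays have the phases of both endpoints in clusters:

- all major stays, and
- all minor stays of positive length in curved places.

In this case, number the major stays $1,\dots,\nu$ in any order. The *skeleton* $\sigma$ consists of the order and kind of the frame, and of the triples $(p_r,i_r,j_r)$ for $1\le r\le\nu$. These say that the $r$-th major stay is in place $p_r$, starts at a phase in $C_{i_r}$ and ends at a phase in $C_{j_r}$.

The *vector* $z$ has the following coordinates.

- $n_t$ is the number of firings of transition $t$.
- $\ell_r\ge1$ is the number of integers in the $r$-th major stay.
- $n_{p,i,j}$, for curved $p$ and $i<j$, is the number of minor stays in $p$ from $C_i$ to $C_j$.
- $d_i$ is defined by letting $\lambda_{d_i}$ be the maximum of $L$ on $G_i$, ignoring the phases of firings.

The pair $(\sigma,z)$ is a *profile* of $\pi$. Let $Z_\sigma$ be the set of all $z$ such that $(\sigma,z)$ is a profile of some computation for some frame. By Dickson's lemma, the set $\min Z_\sigma$ of its minimal elements is finite.

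### 3.2. Step 3: Constructing the Optimal Cost

**Intuition:** We contract each cluster $C_i$ to a point $x_i$ and then optimize over these points.

Let $\Delta_m=\{x\mid 0=x_0\le x_1\le\dots\le x_m=1\}$. For $z\in Z_\sigma$ and $x\in\Delta_m$, define

$$\Phi_{\sigma,z}(x)=\sum_t n_t\,c(t)+\sum_r f_{p_r}(\ell_r+x_{j_r}-x_{i_r})+\sum_{p,\,i<j}n_{p,i,j}\,f_p(x_j-x_i)+\sum_i\lambda_{d_i}(x_i-x_{i-1}).$$

This function is continuous and semialgebraic in $x$, and nondecreasing in $z$.

Suppose that an accepting computation exists, and fix an integer $V>\mathit{Opt}(N)$. Let $\gamma>0$ be the least value of $f_p(1)$ over the priced places (or $1$ if there are none), and let $K=\lfloor V/\gamma\rfloor$. A skeleton is *small* if $\nu\le K$ and $m\le2K+1$. There are finitely many small skeletons.

**Definition 3.3.** Let $\mu$ be the minimum of $\Phi_{\sigma,z}(x)$ over all small wide skeletons $\sigma$, all $z\in\min Z_\sigma$ and all $x\in\Delta_m$.

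### 3.3. Proof of Correctness

**Lemma 3.4.** *Let $z\in Z_\sigma$ and $x\in\Delta_m$. Then $\mathit{Opt}(N)\le\Phi_{\sigma,z}(x)$. If $\sigma$ is sharp and $x_0<\dots<x_m$, then some accepting computation costs at most $\Phi_{\sigma,z}(x)$.*

*Proof.* Take a computation $\pi$ and a frame that give the profile $(\sigma,z)$. Let $h$ be the continuous warp that equals $x_i$ on $C_i$ and is affine on each gap.

The firings, the major stays and the minor stays in curved places contribute exactly the first three sums of $\Phi_{\sigma,z}(x)$ to $\mathit{Cost}_h(\pi)$. The minor stays in linear places contribute

$$\int_0^1L(\varphi)\,h'(\varphi)\,d\varphi\ \le\ \sum_i\lambda_{d_i}(x_i-x_{i-1}).$$

Thus $\mathit{Cost}_h(\pi)\le\Phi_{\sigma,z}(x)$. Under the additional hypotheses, $h$ is strictly increasing. Both claims now follow from Lemma 2.4. ∎

**Lemma 3.5.** *Let $\pi$ be clean with $\mathit{Cost}(\pi)\le V$.*

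1. *There are a small wide $\sigma$, a vector $z\in Z_\sigma$ and $a\in\Delta_m$ with $\Phi_{\sigma,z}(a)\le\mathit{Cost}(\pi)$.*
2. *If $\mathit{Cost}(\pi)=\mathit{Opt}(N)$, then the same holds with a small sharp $\sigma$ and $a_0<\dots<a_m$.*

*Proof.* **Bounding the major stays.** Concavity on $[0,1]$ and monotonicity give $f_p(x)\ge\gamma\min(x,1)$ for every priced $p$. For $y$ uniform in $[0,1)$, a stay $[s,e]$ meets $y+\mathbb Z$ with probability $\min(e-s,1)$. So the expected number of stays in priced places that meet $y+\mathbb Z$ is at most $V/\gamma$.

Hence, for some $y$ that is not the phase of a firing, at most $K$ such stays meet $y+\mathbb Z$. Translate $\pi$ by $-y$. It now has no firing at an integer time and at most $K$ major stays.

Let $0=a_0<\dots<a_m=1$ consist of $0$, $1$ and the phases of the endpoints of the major stays. Then $m\le2K+1$.

**Random rounding.** Choose $\theta_i$ uniformly in $(a_{i-1},a_i)$, independently for $1\le i\le m$. Define a warp by

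$$h_\theta(\varphi)=\sum_{i:\ \theta_i\le\varphi}(a_i-a_{i-1})\qquad(0\le\varphi<1).$$

It fixes every $a_i$, so it preserves the lengths of the major stays. A minor stay whose endpoints have phases $\varphi\le\psi$ gets the length

$$\sum_{i:\ \varphi<\theta_i\le\psi}(a_i-a_{i-1}).\tag{1}$$

This random length lies in $[0,1]$ and has expectation $\psi-\varphi$. Jensen's inequality, applied to each minor stay, gives

$$\mathbb E\,[\mathit{Cost}_{h_\theta}(\pi)]\le\mathit{Cost}(\pi).\tag{2}$$

Almost surely no $\theta_i$ is the phase of a firing. In that case the minor stays in linear places contribute

$$\sum_iL(\theta_i)(a_i-a_{i-1})\tag{3}$$

to $\mathit{Cost}_{h_\theta}(\pi)$.

**Claim 1.** By (2), we can fix $\theta$ such that $\mathit{Cost}_{h_\theta}(\pi)\le\mathit{Cost}(\pi)$ and no $\theta_i$ is the phase of a firing. Let $G_i$ be an open interval around $\theta_i$ that contains no such phase and whose closure lies in $(a_{i-1},a_i)$.

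These gaps determine a wide frame, which $\pi$ fits. On $C_i$ we have $h_\theta=a_i$, and on $G_i$ the load is constant. So the profile satisfies $\Phi_{\sigma,z}(a)=\mathit{Cost}_{h_\theta}(\pi)$.

**Claim 2.** If $\pi$ is optimal, Lemma 2.4 gives $\mathit{Cost}_{h_\theta}(\pi)\ge\mathit{Cost}(\pi)$ for all $\theta$. By (2), equality holds almost surely, and every use of Jensen's inequality was an equality.

For a minor stay in a curved place, strict concavity therefore makes (1) almost surely constant. Its summands are independent, so each event $\varphi<\theta_i\le\psi$ has probability $0$ or $1$. If $\varphi<\psi$, this forces both $\varphi$ and $\psi$ to be among the $a_i$. Thus $\pi$ fits the sharp frame with $C_i=\{a_i\}$.

Now the total cost and all contributions other than (3) are almost surely constant. Hence so is (3), and by independence so is each $L(\theta_i)$. The constant value of $L(\theta_i)$ is $\lambda_{d_i}$, which gives $\Phi_{\sigma,z}(a)=\mathit{Cost}(\pi)$. ∎

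**Lemma 3.6.** *We have $\mathit{Opt}(N)=\mu$. The optimum is attained iff $\Phi_{\sigma,z}(x)\le\mu$ for some small sharp $\sigma$, some $z\in\min Z_\sigma$ and some $x\in\Delta_m$ with $x_0<\dots<x_m$.*

*Proof.* Since $\Phi_{\sigma,z}$ is nondecreasing in $z$, the vectors in Lemma 3.5 can be taken minimal. Hence $\mu\le\mathit{Cost}(\pi)$ for every clean $\pi$ of cost at most $V$, and so $\mu\le\mathit{Opt}(N)$. Lemma 3.4 gives the reverse inequality. The criterion for attainment is necessary by Lemma 3.5(2) and sufficient by Lemma 3.4. ∎

### 3.4. Step 2: Computing the Minimal Profiles

#### 3.4.1. Two known results

**Theorem 3.7** (Valk and Jantzen [VJ85]). *The minimal elements of a set $Z\subseteq\mathbb N^d$ can be computed from a procedure that decides, for each $u\in(\mathbb N\cup\{\omega\})^d$, whether some $z\in Z$ satisfies $z\le u$.*

The theorem is usually stated for upward-closed sets. Passing to the upward closure of $Z$ changes neither the minimal elements nor the answers to the queries.

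A *counter automaton with nested zero tests* has a finite control and counters $1,\dots,d$ over $\mathbb N$. A transition either adds an integer vector, provided the result is nonnegative, or tests that all counters $1,\dots,j$ are zero, for some $j$.

**Theorem 3.8** (Reinhardt [Rei08]; see also [GCL25]). *Reachability between two given configurations is decidable for counter automata with nested zero tests.*

#### 3.4.2. The capacity problem

A *capacity net* is a net with integer bounds and no costs, together with the following data.

- Finitely many rational *breakpoints* in $[0,1)$, including $0$. The *cells* are the breakpoints and the open intervals into which they cut $[0,1)$.
- For each transition, a union of cells, called its *window*.
- A set of *transient* places.
- For each place, a nonnegative algebraic *weight*, which is $0$ unless the place is transient.
- For each open cell, a *capacity*, which is a nonnegative algebraic number or $\infty$.

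We write $\kappa(\varphi)$ for the capacity of the open cell containing $\varphi$. In a computation, $W(\tau)$ is the total weight of the tokens present at time $\tau$.

> **Capacity Problem**
> *Instance:* A capacity net.
> *Question:* Are there $n\in\mathbb N$ and an accepting computation, with all firings in $[0,n)$, that satisfies the following?
>
> (C1) Every transition fires only at phases in its window.
>
> (C2) The transient places are empty at each of the times $1,\dots,n$, before any firing at that time.
>
> (C3) $\sum_{i<n}W(i+\varphi)\le\kappa(\varphi)$ for all but finitely many $\varphi\in[0,1)$.

**Lemma 3.9.** *Given a skeleton $\sigma$ and a vector $u$ over $\mathbb N\cup\{\omega\}$, one can construct a capacity net that is a positive instance iff some $z\in Z_\sigma$ satisfies $z\le u$.*

*Proof.* Fix a frame with rational endpoints that has the order and kind of $\sigma$. Any other such frame is mapped to it by a strictly increasing warp that fixes $0$, and this preserves profiles. So we need only consider the fixed frame. Its endpoints in $[0,1)$ are the breakpoints.

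**Construction:** We modify $N$ in three ways.

(1) *Ticks.* An initial transition with window $\{0\}$ puts a token of age $0$ into a new place. A *tick* replaces this token, at age exactly $1$, by one of age $0$. Every transition of $N$ reads it at an age in $(0,1)$. Thus these transitions fire only at non-integer times, and the control observes every integer time between two of them.

(2) *Copies.* Each priced place $p$ is replaced by the copies listed below. Each transition is replaced by all variants obtained by directing each of its arcs at a priced place to one of the copies. The restrictions on phases are enforced by the windows of the variants. Read arcs carry no such restriction.

- For each $r$ with $p_r=p$ there is a non-transient copy. The control allows exactly one production in it, at a phase in $C_{i_r}$, and one consumption, at a phase in $C_{j_r}$. Between them there must be at least one and at most $u(\ell_r)$ ticks.
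- If $p$ is linear, there is a transient copy of weight $w_p$. These are the only places of nonzero weight.
- If $p$ is curved, there is a transient copy $p^{i,j}$ for all $i\le j$. Its tokens are produced at phases in $C_i$ and consumed at phases in $C_j$.
- If $p$ is curved, there is also a transient copy $p^\circ$. Each production in $p^\circ$ puts a token of age $0$ into an auxiliary transient place. Each consumption from $p^\circ$ takes a token of age exactly $0$ from that place.

(3) *Bounds.* The control allows at most $u(n_t)$ firings of variants of $t$. For $i<j$, it allows at most $u(n_{p,i,j})$ productions in $p^{i,j}$. A bound $\omega$ needs no counting, so the control remains finite. The gap $G_i$ has capacity $\lambda_{u(d_i)}$, where $\lambda_\omega=\infty$, and all other open cells have capacity $\infty$. The new final state can be entered from $q_{fin}$ once all $\nu$ major tokens have been consumed.

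**Correctness:** Suppose that $\pi$ has a profile $(\sigma,z)$ with $z\le u$. Translate it by an integer so that all firing times are positive, and insert the ticks. Direct each stay to the copy that describes it, using $p^\circ$ for curved stays of length zero. The result satisfies (C1)–(C3).

Conversely, take a computation that satisfies (C1)–(C3), merge the copies and delete the auxiliary tokens and transitions. This gives a clean computation of $N$ with no firing at an integer time.

By (C2), all stays in transient copies are minor. The stays in the other copies contain a tick and are major. No positive delay occurs while $p^\circ$ is marked, because an auxiliary token would then remain forever, contrary to (C2). So the computation fits the frame, with skeleton $\sigma$. The sum in (C3) is its load, and hence its vector is at most $u$. ∎

It remains to decide the capacity problem. Fix a capacity net, and let $\mathit{max}$ be the largest finite bound on its arcs.

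#### 3.4.3. Rounds and their encodings

Let $R$ consist of $\infty$ and all nonnegative numbers obtained by subtracting a sum of weights from a finite capacity. This set is finite and computable.

A *snapshot* is a triple $(q,M,\rho)$. Here $q$ is a control state, $M$ is a marking with no token in a transient place, and $\rho:[0,1)\to R$ is a step function that records the remaining capacity. We compare step functions up to finitely many points.

A *round* from $(q,M,\rho)$ to a snapshot $(q',M',\rho')$ is a computation that starts from $(q,M)$ at time $0$, fires at times in $[0,1)$ subject to (C1), and arrives in $(q',M')$ at time $1$. It must satisfy $W\le\rho$ and $\rho'=\rho-W$.

A snapshot is *winning* if zero or more rounds lead from it to the control state $q_{fin}$. The instance is positive iff $S_0=(q_{in},\emptyset,\kappa)$ is winning.

A token that occurs in a round has an origin $\beta<1$. Write $\beta=\varphi-k$ with $\varphi\in[0,1)$ and $k\in\mathbb N$. We call $\varphi$ the *phase* of the token and $\min(k,\mathit{max}+1)$ its *index*. At a time $\tau\in[0,1)$ its *status* is

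- $-$ if $\tau<\varphi$, so that its age lies in $(k-1,k)$,
- $=$ if $\tau=\varphi$, so that its age is $k$,
- $+$ if $\tau>\varphi$, so that its age lies in $(k,k+1)$.

Index and status determine which intervals of the net contain the age. They correspond to the symbols $k-$, $k$ and $k+$ of [AMM07]. In the next round the token has the same phase, and its index is one larger, capped at $\mathit{max}+1$.

**Definition 3.10.** Let $0=\varphi_0<\dots<\varphi_n<\varphi_{n+1}=1$ include the breakpoints, the jumps of $\rho$ and the phases of the tokens of $M$. The *encoding* of $(q,M,\rho)$ over these phases is the word

$$q\ (c_0\,b_0\,r_0)\cdots(c_n\,b_n\,r_n).$$

In the $j$-th *block*, $c_j$ is the cell of $\varphi_j$. The multiset $b_j$, written in any order, contains the place and index of each token of phase $\varphi_j$. The *value* $r_j$ is the value of $\rho$ on $(\varphi_j,\varphi_{j+1})$.

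A snapshot has many encodings, since further phases may be added. The set of all encodings is a regular language over a finite alphabet, and so is the set of encodings of $S_0$.

**Definition 3.11.** Let $E,E'$ be encodings with blocks numbered $0,\dots,n$ and $0,\dots,n'$. We write $E\sqsubseteq E'$ if they have the same control state and there are $0=g(0)<\dots<g(n+1)=n'+1$ such that, for all $j\le n$,

$$c_j=c'_{g(j)},\qquad b_j\le b'_{g(j)},\qquad r_j\le r'_l\ \text{ whenever }g(j)\le l<g(j+1).$$

This is a quasi-order. Adding phases to an encoding of a snapshot yields a larger encoding. The last condition ensures that additional blocks never bring a lower capacity, which the ordinary subword ordering would permit.

**Lemma 3.12.**

1. *The relation $\sqsubseteq$ is a well-quasi-order.*
2. *The upward closure of an encoding is effectively regular.*
3. *If $E\sqsubseteq E'$ and $E$ encodes a winning snapshot, then every snapshot encoded by $E'$ is winning.*

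*Proof.* (1) The pairs $(c,b)$ are well-quasi-ordered by Dickson's lemma. We prove the claim for arbitrary sequences of blocks, where the empty sequence is comparable only with itself. The proof is by induction on the number of permitted values. With no values there is only the empty sequence.

Let $r$ be the least permitted value. Sequences without $r$ are covered by the induction hypothesis. Every other sequence factors uniquely as

$$A_1B_1\,A_2B_2\cdots A_sB_s\,A_{s+1},\qquad s\ge1,$$

where each $B_i$ is one block of value $r$ and no $A_i$ contains that value. Associate with it the triple consisting of $(A_1,B_1)$, the list $(A_2,B_2),\dots,(A_s,B_s)$, and $A_{s+1}$.

By the induction hypothesis and Higman's lemma [Hig52], these triples are well-quasi-ordered. If one triple is below another, combine the embeddings of corresponding factors. Each stretch of unmatched pairs in the larger sequence directly follows the image of some $B_i$. Since $B_i$ has the least value, Definition 3.11 is satisfied.

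(2) A finite automaton that stores $E$ can read $E'$ and guess $g$.

(3) Let $E$ encode the winning snapshot $(q,M,\rho)$ over the phases $\varphi_j$, and let $E'$ encode $(q,M',\rho')$ over the phases $\varphi'_l$. Take a continuous, strictly increasing warp $h$ with $h(\varphi_j)=\varphi'_{g(j)}$. Each breakpoint occurs exactly once in each encoding, so $h$ fixes the breakpoints and preserves the cells. Moreover, $\rho'\circ h\ge\rho$.

Apply $h$ to a winning sequence of rounds. As in Lemma 2.4, all timing constraints are preserved, and so are the windows. The remaining capacity $\rho'$ suffices.

Since $b_j\le b'_{g(j)}$, the warped initial tokens can be matched injectively with tokens of $M'$ of the same place, phase and index. Matched tokens have the same age, or both are older than $\mathit{max}$, so they are interchangeable. The other tokens of $M'$ remain unused. They are not in transient places and therefore have weight zero. ∎

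#### 3.4.4. Translating a round into a counter automaton

We construct an automaton $\mathcal A$ that simulates one round and prints a *trace* of it. Every token that occurs in the round is represented throughout by an *item* with these attributes:

- its place, index and status;
- its *life*, which is *future*, *present* or *gone*;
- two fixed flags, *old* (present at the start) and *kept* (present at the end).

Items in transient places are neither old nor kept. There is one counter for each combination of attributes.

**Start.** The automaton guesses and prints the initial and final control states $q,q'$ of the round. It creates any number of items of status $-$. Old items are present, and the others are future.

**Blocks.** It then repeats the following steps. Its control ensures that the printed cells form the cell sequence of an encoding.

1. Print a cell $c$.
2. Change the status of any number of items from $-$ to $=$. Print the place, index and flags of each.
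3. Simulate any number of transitions whose window contains $c$. Input and read arcs use distinct present items, and those used by input arcs become gone. Each output arc makes a future item present. The place, index and status of each item must agree with its arc.
4. Change the status of *all* items of status $=$ to $+$.
5. Print $r,r'\in R$. Either both are $\infty$, or both are finite and the present items have total weight exactly $r-r'$.

**End.** The simulated control state must be $q'$. The automaton may now delete items of status $+$ that are present and kept, or gone and not kept. It accepts if all counters are zero.

Step 4 is the simultaneous-disjoint transfer of [AMM07].

A trace $\xi$ determines two encodings. The word $\mathit{in}(\xi)$ consists of $q$, the cells, the old items and the values $r$. The word $\mathit{out}(\xi)$ consists of $q'$, the cells, the kept items with their indices for the next round, and the values $r'$.

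**Lemma 3.13.**

1. *Suppose there is a round from $S$ to $S'$, and let $F$ be a finite set of phases. Then $\mathcal A$ accepts a trace $\xi$ such that $\mathit{in}(\xi)$ and $\mathit{out}(\xi)$ encode $S$ and $S'$ over a set of phases containing $F$.*
2. *If $\mathcal A$ accepts $\xi$ and $\mathit{in}(\xi)$ encodes $S$, then there is a round from $S$ to a snapshot encoded by $\mathit{out}(\xi)$.*
3. *Given regular languages $X$ and $Y$, one can decide whether $\mathcal A$ accepts a trace $\xi$ with $\mathit{in}(\xi)\in X$ and $\mathit{out}(\xi)\in Y$, and if so compute one.*

*Proof.* (1) Let $\varphi_0<\dots<\varphi_n$ consist of $F$, the breakpoints, the jumps of $\rho$, the firing times and the phases of all tokens of the round. Create one item per token. In block $j$, give status $=$ to the items of phase $\varphi_j$, and simulate the firings at time $\varphi_j$. Then print the values of $\rho$ and $\rho'$ on $(\varphi_j,\varphi_{j+1})$. This run is accepting.

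(2) Let $\varphi_0,\dots,\varphi_n$ be phases over which $\mathit{in}(\xi)$ encodes $S$. Follow individual items through an accepting run, choosing arbitrarily among items with equal attributes. Each item receives status $=$ in exactly one block $j$.

Identify the old items with the tokens of $S$, as given by $\mathit{in}(\xi)$. Give every other item, of index $k$, the origin $\varphi_j-k$. In step 3 of any block $l$, the status of each item is then the status of its token at time $\varphi_l$. So the simulated transitions can fire at time $\varphi_l$.

Step 5 accounts for the weight on $(\varphi_l,\varphi_{l+1})$. The final check ensures that exactly the kept tokens remain, and none of them is in a transient place.

(3) To perform step 4, move the items one by one, and then test that all counters of status $=$ are zero. This is correct because no target of the transfer is also a source.

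To perform step 5 with finite values, guess a multiset of present items of positive weight whose total weight is $r-r'$. There are finitely many such multisets. Subtract the guess, test that all counters of present items of positive weight are zero, and add the guess back. This test may include the counters of status $=$, which are zero after step 4. The two tests are therefore nested.

Now take the product with finite automata that read $\mathit{in}(\xi)$ and $\mathit{out}(\xi)$, and apply Theorem 3.8. If a suitable run exists, it can be found by enumeration. ∎

#### 3.4.5. Backward search

**Lemma 3.14.** *The capacity problem is decidable.*

*Proof.* We maintain a regular, upward-closed set $Y$ of encodings. Initially it contains all encodings with control state $q_{fin}$. As long as $\mathcal A$ accepts a trace $\xi$ with $\mathit{in}(\xi)\notin Y$ and $\mathit{out}(\xi)\in Y$, we add the upward closure of $\mathit{in}(\xi)$ to $Y$.

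Each iteration is effective by Lemmas 3.12(2) and 3.13(3). No chosen word $\mathit{in}(\xi)$ lies above an earlier one, so the loop terminates by Lemma 3.12(1). By Lemmas 3.13(2) and 3.12(3), the words in $Y$ encode only winning snapshots.

We claim that, after termination, every winning snapshot $S$ has an encoding in $Y$. We use induction on the number of rounds needed, and the case of zero rounds is clear. Otherwise a round leads from $S$ to some $S'$ that has an encoding $E'\in Y$, over a set $F$ of phases. Lemma 3.13(1) gives a trace $\xi$ such that $\mathit{in}(\xi)$ encodes $S$ and $E'\sqsubseteq\mathit{out}(\xi)$. Thus $\mathit{out}(\xi)\in Y$. Since the loop has stopped, $\mathit{in}(\xi)\in Y$.

So the instance is positive iff $Y$ meets the regular set of encodings of $S_0$. ∎

### 3.5. Characterizing the Optimum

**Theorem 3.15.** *Let $N$ be a PTPN whose nonzero cost functions are concave at 0. Then $\mathit{Opt}(N)$ is $\infty$ or algebraic, and it can be computed from $N$. The cost-threshold problem and the attainment problem are decidable for these nets.*

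*Proof.* Lemma 3.14, with unrestricted windows and no transient places, decides whether an accepting computation exists. If none exists, then $\mathit{Opt}(N)=\infty$.

Otherwise, by Lemma 2.4, there is one with rational firing times and origins. We find it by enumeration and obtain $V$. By Theorem 3.7 and Lemmas 3.9 and 3.14, we compute $\min Z_\sigma$ for every small skeleton $\sigma$. The number $\mu$ and the criterion of Lemma 3.6 are then expressible in the first-order theory of the reals. ∎

It follows that one can decide whether some accepting computation costs at most $v$. This holds iff $\mathit{Opt}(N)<v$, or $\mathit{Opt}(N)=v$ and the optimum is attained.

## 4. Approximation

If a cost function is convex at 0, then cutting a short stay into more pieces always saves something. The saving is small enough to permit approximation. However, its exact value reveals how many cuts the net can make.

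### 4.1. Approximating the Optimum

**Theorem 4.1.** *Given a PTPN $N$ with no cost function that is flat at 0, and a rational $\eta>0$, one can compute $v$ with $\mathit{Opt}(N)\le v\le(1+\eta)\mathit{Opt}(N)$.*

*Proof.* Let $f$ be a cost function of $N$ that is convex at 0. Find a rational $\delta>0$ such that $f$ is convex on $[0,\delta]$ and $f(\delta)/\delta\le(1+\eta)f'(0)$. Define $\tilde f(x)=xf(\delta)/\delta$ for $x\le\delta$, and $\tilde f(x)=f(x)$ otherwise. On $[0,\delta]$, convexity gives

$$f(x)\le\tilde f(x)\le(1+\eta)f'(0)\,x\le(1+\eta)f(x).$$

The function $\tilde f$ is concave at 0. Replacing each such $f$ by $\tilde f$ multiplies the cost of every computation by a factor in $[1,1+\eta]$. Now apply Theorem 3.15. ∎

### 4.2. Undecidability

A *lossy counter machine* has a finite control and finitely many counters, initially zero. Its instructions increment a counter, decrement a positive counter, or reset a counter. Counters may also decrease spontaneously. By monotonicity, every reachable configuration is dominated by one that is reachable without losses.

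**Theorem 4.2** ([DFS98, May03]). *It is undecidable whether the reachable counter values of a lossy counter machine are bounded.*

**Theorem 4.3.** *Fix any $f$ that is convex at 0. The cost-threshold problem and the attainment problem are undecidable for nets with a single priced place, whose cost function is $f$, and no transition costs.*

*Proof.* Choose a rational $\varepsilon>0$ such that $f$ is strictly convex on $[0,\varepsilon]$. Given a lossy counter machine, we construct a net that works in two stages.

**Simulation.** There is a free place for each counter, and a free clock token that is created with age $0$. A transition is *guarded* if it reads the clock token at age $0$. The value of a counter is the number of tokens in its place that are as old as the clock token.

An increment is a guarded production of a token of age $0$. A decrement is a guarded consumption of such a token.

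To reset a counter, the net replaces the clock token, at age $1$, by one of age $0$. Before the next instruction, guarded loops may replace tokens of age $1$ in the *other* counter places by tokens of age $0$. Tokens that are not replaced can never be used again and count as lost.

Every simulated run is a run of the machine, and every run without losses can be simulated.

**Payment.** Between instructions, the net may end the simulation. Guarded loops then move tokens of age $0$ from the counter places to a free place $\mathit{fuel}$. Next, the net starts a free timer and puts one token into the priced place. This token may be replaced by a new one at any time, which consumes one fuel token. When the timer has age exactly $\varepsilon$, the net enters $q_{fin}$.

A computation with $n$ replacements has $n+1$ priced stays of total length $\varepsilon$. By convexity, it costs at least

$$v_n=(n+1)\,f\!\left(\frac{\varepsilon}{n+1}\right),$$

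with equality when the stays have equal length. Since $f(x)/x$ is strictly increasing on $(0,\varepsilon]$, the sequence $v_n$ decreases strictly to $\varepsilon f'(0)$.

If the sum of the counters has a maximum $B$ over the reachable configurations, then the optimal cost is $v_B>\varepsilon f'(0)$, and it is attained. Otherwise the optimal cost is $\varepsilon f'(0)$, and it is not attained. Both claims follow from Theorem 4.2. ∎

For $f(x)=x+x^2$ one can take $\varepsilon=1$. Then all bounds are integers and the threshold is $1$.

## 5. Inapproximability

If $f'(0)=0$, a token can be kept almost for free by replacing it often. Suspending the replacements for one place then acts as a zero test.

**Theorem 5.1.** *Fix any $f$ that is flat at 0. Consider nets with two priced places, both with cost function $f$, and no transition costs. No algorithm approximates their optimal costs within any fixed additive error or any fixed factor. The cost-threshold problem and the attainment problem are undecidable for these nets.*

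*Proof.* Since $f$ is continuous, semialgebraic and not constant, it is positive and strictly increasing on some interval $[b',b]$ with rational $b'<b$. Take an integer $k\ge1$ and a deterministic two-counter machine with zero tests. Whether such a machine halts from zero counters is undecidable [Min67].

**Construction:** Each counter has a priced place, and one unit of the counter is represented by $k$ tokens. Increments and decrements ignore ages.

To take the zero branch of a test, the net waits exactly $b$ time units, measured by a free timer. During the wait, it may replace tokens of the other counter by new ones. It cannot touch the tested place. The halting state leads to $q_{fin}$.

There is also a *bypass* from $q_{in}$ to $q_{fin}$, which stores $k$ priced tokens for exactly $b$ time units.

**Correctness:** Suppose that the machine does not halt. Then every accepting simulation takes a zero branch while the tested place is marked. At least $k$ tokens stay for time at least $b$, which costs at least $kf(b)$. Together with the bypass, this gives the optimal cost $kf(b)$.

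Suppose that the machine halts. Simulate it faithfully, with no delay outside the waits. In each wait, replace all tokens of the other counter after $b/n,2b/n,\dots,b$ time units. The total cost is $Cn\,f(b/n)$, where $C$ does not depend on $n$. This tends to $0$ because $f'(0)=0$, so the optimal cost is $0$.

Since $k$ is arbitrary, the claims on approximation and thresholds follow. For attainment there are two cases.

- If $f$ is positive on $(0,\infty)$, begin the simulation branch with one priced stay of arbitrary positive length. The optimal costs are unchanged, and they are attained iff the machine does not halt.
- If $f$ vanishes near $0$, let the bypass wait for any time in $(b',b]$. A halting machine gives a computation of cost $0$ for large $n$. For a non-halting machine, the optimal cost is $kf(b')$, and it is not attained. ∎

## 6. Summary and Conclusions

### 6.1. Decidability Results

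Let $\mathcal F$ be any set of nonzero cost functions, and consider the nets whose priced places use functions from $\mathcal F$. Exactly one row of the following table applies.

| Functions in $\mathcal F$ | Threshold and attainment decidable? | Optimum approximable? |
|---|---|---|
| All concave at 0 | Yes (Thm. 3.15) | Yes, computable exactly (Thm. 3.15) |
| None flat, some convex at 0 | No (Thm. 4.3) | Yes (Thm. 4.1) |
| Some flat at 0 | No (Thm. 5.1) | No (Thm. 5.1) |

The positive results are uniform, in that the cost functions may be part of the input. Each negative result holds for every single function of the relevant kind.

### 6.2. Conclusion and Future Work

We have determined for which continuous, nondecreasing, semialgebraic storage costs the optimal cost of a timed Petri net can be computed, and for which it can be approximated. A finite budget permits only boundedly many long stays, and real algebra handles their costs. Short stays can be arbitrarily numerous, which is why the behaviour near $0$ decides the classification.

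We have not given a complexity bound. Coverability without costs is already complete for the class $\mathbf F_{\omega^{\omega^\omega}}$ [HSS12], and it is open whether attainment is harder. Our results also do not cover discontinuous costs, or costs that depend on the age with which a token enters a place.

## References

[AM09] P. A. Abdulla and R. Mayr. Minimal cost reachability/coverability in priced timed Petri nets. *FoSSaCS*, 2009.

[AM11] P. A. Abdulla and R. Mayr. Computing optimal coverability costs in priced timed Petri nets. *LICS*, 2011. arXiv:1104.0617.

[AM13] P. A. Abdulla and R. Mayr. Priced timed Petri nets. *Logical Methods in Computer Science* 9(4:10), 2013.

[AMM07] P. A. Abdulla, P. Mahata and R. Mayr. Dense-timed Petri nets: checking zenoness, token liveness and boundedness. *Logical Methods in Computer Science* 3(1:1), 2007.

[AN01] P. A. Abdulla and A. Nylén. Timed Petri nets and BQOs. *ICATPN*, 2001.

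[BBBR07] P. Bouyer, T. Brihaye, V. Bruyère and J.-F. Raskin. On the optimal reachability problem of weighted timed automata. *Formal Methods in System Design* 31(2), 2007.

[BKT16] D. Bhave, S. N. Krishna and A. Trivedi. On nonlinear prices in timed automata. arXiv:1612.04976, 2016.

[DFS98] C. Dufourd, A. Finkel and Ph. Schnoebelen. Reset nets between decidability and undecidability. *ICALP*, 1998.

[GCL25] R. Guttenberg, W. Czerwiński and S. Lasota. Reachability and related problems in vector addition systems with nested zero tests. *LICS*, 2025. arXiv:2502.07660.

[Hig52] G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.

[HMP92] T. A. Henzinger, Z. Manna and A. Pnueli. What good are digital clocks? *ICALP*, 1992.

[HSS12] S. Haddad, S. Schmitz and Ph. Schnoebelen. The ordinal-recursive complexity of timed-arc Petri nets, data nets, and other enriched nets. *LICS*, 2012.

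[HSS14] C. Haase, S. Schmitz and Ph. Schnoebelen. The power of priority channel systems. *Logical Methods in Computer Science* 10(4:4), 2014.

[JT08] M. Jurdziński and A. Trivedi. Concavely-priced timed automata. *FORMATS*, 2008.

[May03] R. Mayr. Undecidable problems in unreliable computations. *Theoretical Computer Science* 297, 2003.

[Min67] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[Rei08] K. Reinhardt. Reachability in Petri nets with inhibitor arcs. *Electronic Notes in Theoretical Computer Science* 223, 2008.

[Tar51] A. Tarski. *A Decision Method for Elementary Algebra and Geometry*. University of California Press, 1951.

[vdD98] L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.

[VJ85] R. Valk and M. Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. *Acta Informatica* 21, 1985.
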